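\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\F{{\mathcal F}}
\newcommand\En{{\mathcal E}}
\newcommand\1{{\bf 1}}
\newcommand\eps{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large A converse to the Borel-Cantelli lemma for stationary sequences, with applications to shrinking targets and strong laws}
\vskip15pt
{\bf Abstract}
\end{center}

Let $(X_k)$ be a stationary and ergodic sequence with past $\F_0$, and let $(A_n)$ be nested Borel sets. We prove that $X_n\in A_n$ infinitely often if and only if the series $\sum n^{-1}\PP(X_k\in A_n\text{ for some }1\le k\le n\mid\F_0)$ diverges. No mixing or irreducibility is assumed. The same principle gives necessary and sufficient conditions for the Marcinkiewicz-Zygmund law and the law of the iterated logarithm. It also shows that Spitzer's rate in the law of large numbers holds, conditionally on the past, for every integrable ergodic sequence. For reversible Markov chains we characterize the Borel-Cantelli property through the Dirichlet form. For random walks on compact connected Lie groups, with an arbitrary step law, we obtain an explicit series test which extends theorems of Kurzweil and of Fuchs and Kim on rotations.

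\section{Introduction}

Let $(X_k)_{k\in\ZZ}$ be a strictly stationary and ergodic sequence with values in a Polish space $E$. Write $\mu$ for its marginal law and $\F_n=\sigma(X_k:k\le n)$. Consider Borel sets $(A_n)_{n>0}$ which are nested, in the sense that $A_{n+1}\subset A_n$. We want to decide when the Borel-Cantelli property
\begin{equation}\label{BC}
X_n\in A_n\ \text{ for infinitely many } n>0,\ \text{ almost surely (a.s.),}
\end{equation}
holds, by means of conditions which are both necessary and sufficient.

We begin with what is known. The divergence of $\sum\mu(A_n)$ is necessary, and it is sufficient under independence. For dependent variables there are two general tools. By L\'evy (1937), the event in \eqref{BC} coincides a.s. with $\{\sum\PP(X_n\in A_n\mid\F_{n-1})=\infty\}$. This is exact, but the $n$-th term depends on the trajectory up to time $n-1$. The variance criterion of Erd\H{o}s and R\'enyi (1959) is more practical but only sufficient. Estimates of this second kind, drawn from decay of correlations, underlie most dynamical Borel-Cantelli lemmas: see Philipp (1967), Chernov and Kleinbock (2001) and the survey of He, Li and Velani (2025).

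For strongly mixing sequences, Tasche (1997) and Dedecker, Merlev\`ede and Rio (2022) balance the size of the targets against the mixing rate. The latter paper, quoted below as DMR, is our starting point. It shows that absolute regularity suffices when $\mu(\limsup A_n)>0$, an assumption which excludes nested sets with $\mu(A_n)\to0$. For such sets it gives a sufficient condition for Harris chains, and proves its necessity for one family of kernels. Without mixing, Tanny (1974) and O'Brien (1982) proved that \eqref{BC} obeys a zero-one law and is invariant under time reversal, but this does not say which alternative holds. Exact tests are known for particular systems, notably rotations of the circle (Kurzweil (1955), Fuchs and Kim (2016)).

Our main result is that, for every stationary and ergodic sequence, \eqref{BC} is equivalent to
\begin{equation}\label{test}
\sum_{n>0}\frac1n\,\PP\bigl(X_k\in A_n\text{ for some }1\le k\le n\mid\F_0\bigr)=\infty\quad\text{a.s.}
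\end{equation}
In contrast with L\'evy's criterion, the conditioning stays at time $0$. For a Markov chain, \eqref{test} involves only hitting probabilities of fixed sets from a fixed starting point, as in Wiener's test. The necessity of \eqref{test} is the direct Borel-Cantelli lemma along a geometric sequence of times. The point is its sufficiency: no independence between different time scales has to be checked.

The same holds for partial sums $S_n$ and any regularly varying normalization $a_n$ of positive index. We prove that
\begin{equation}\label{limsupformula}
\limsup_n\frac{|S_n|}{a_n}=\inf\Bigl\{c>0:\ \sum_{n>0}\frac1n\,\PP\Bigl(\max_{k\le n}|S_k|>ca_n\Bigm|\F_0\Bigr)<\infty\ \text{a.s.}\Bigr\}.
\end{equation}
For independent summands, criteria of this type go back to Spitzer (1956) and Baum and Katz (1965). For dependent summands, the unconditional series is usually controlled by mixing or projective assumptions, as in Rio (1995) or Dedecker and Merlev\`ede (2007). Some assumption is needed there, since the ergodic theorem has no universal rate (Krengel (1978)). By \eqref{limsupformula}, a universal rate does exist once one conditions on the past. For instance, for every ergodic Markov chain and every centered $\varphi\in L^1(\mu)$,
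\[
\sum_{n>0}n^{-1}\,\PP_x\bigl(|\varphi(X_1)+\dots+\varphi(X_n)|>\eps n\bigr)<\infty\quad\text{for $\mu$-almost every }x .
\]

We then give non-random criteria for two classes of chains which need not be irreducible. A reversible chain fails \eqref{BC} exactly when some function $u$ of finite Dirichlet energy satisfies $u^2\ge n$ on $A_n$ for all $n$. For a random walk on a compact connected group and shrinking balls, \eqref{BC} is decided by a series of Green functions. This gives the exact answer for the symmetric random walk on the circle considered in DMR, for every irrational step. We do not treat non-nested targets, nor the strong Borel-Cantelli property.

Section \ref{general} contains the general criteria and Section \ref{strong} their application to strong laws. Markov chains are studied in Section \ref{markov} and random walks on groups in Section \ref{walks}. All proofs are in Section \ref{proofs}.

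\section{Criteria for stationary sequences}\label{general}

Throughout, $\theta$ is an invertible, bimeasurable and ergodic transformation preserving the probability space $(\Omega,\mathcal T,\PP)$. We fix any $\sigma$-field $\F_0\subset\mathcal T$ with $\F_0\subset\theta^{-1}\F_0$, and we write $\F_n=\theta^{-n}\F_0$ and $\PP_0=\PP(\,\cdot\mid\F_0)$. A sequence $(X_n)_{n\in\ZZ}$ is called \emph{adapted} if $X_n=X_0\circ\theta^n$ with $X_0$ measurable with respect to $\F_0$. The setting of the introduction is the case of the shift with its natural filtration.

\begin{Theorem}\label{main}
Let $(Y_n)$ be an adapted sequence with values in $[0,\infty]$. For $\eps>0$, set
\[
\Sigma(\eps)=\sum_{n>0}\frac1n\,\PP_0\Bigl(\max_{1\le k\le n}Y_k\ge\eps n\Bigr).
\]
Then one of the two following statements holds.

\smallskip\noindent
{\rm (a)} Almost surely, $Y_n/|n|\to0$ as $|n|\to\infty$, and $\Sigma(\eps)<\infty$ for every $\eps>0$.

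\smallskip\noindent
{\rm (b)} Almost surely, $\limsup_{n\to\infty}Y_n/n=\limsup_{n\to\infty}Y_{-n}/n=\infty$, and $\Sigma(\eps)=\infty$ for every $\eps>0$.
\end{Theorem}

The assertions on $Y_n/|n|$ are those of Tanny and O'Brien, and they come out of our proof. The new assertion is the finiteness of $\Sigma(\eps)$ in case (a). Taking $Y_k=\sup\{n:X_k\in A_n\}$, with $\sup\emptyset=0$, and $\eps=1$, we get the announced test.

\begin{Corollary}\label{nested}
Let $(X_n)$ be adapted and $(A_n)$ be nested. Either \eqref{BC} and \eqref{test} both hold, or, almost surely, $X_n\in A_n$ for finitely many $n$ only and the series in \eqref{test} converges. Moreover \eqref{BC} holds for $(X_n)$ if and only if it holds for $(X_{-n})$.
\end{Corollary}

\begin{Remark}
If $\F_0=\mathcal T$ the test carries no information, and this is the case for a dynamical system $X_n=T^nX_0$. When $T$ is not invertible, one should apply the test to the reversed sequence, whose past is $\sigma(X_0)$. Let $T$ be ergodic on $(E,\mu)$, with transfer operator $\mathcal L$ relative to $\mu$, and let $H_n=\bigcup_{0\le j<n}T^{-j}A_n$. Then $T^nx\in A_n$ infinitely often for almost every $x$ if and only if $\sum n^{-1}\mathcal L^n\1_{H_n}=\infty$ almost everywhere.
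\end{Remark}

The next theorem applies to events depending on a whole stretch of the trajectory. Given events $C_\ell\in\F_\ell$, $\ell\ge1$, we say that the interval $(m,m+\ell]$ is \emph{marked} at $\omega$ if $\theta^m\omega\in C_\ell$.

\begin{Theorem}\label{intervals}
Assume that, for some $\delta>0$, almost surely only finitely many marked intervals $(m,m+\ell]$ satisfy $0\le m\le\delta\ell$. Then
\[
\sum_{\ell>0}\ell^{-1}\,\PP_0(C_\ell)<\infty\quad\text{a.s.}
\]
Moreover, for every $L>0$, almost surely only finitely many marked intervals satisfy $|m|\le L\ell$.
\end{Theorem}

\section{Strong laws and the law of the iterated logarithm}\label{strong}

Let $(X_n)$ be an adapted sequence with values in a separable Banach space. Set $S_n=X_1+\dots+X_n$ and $S_n^*=\max_{k\le n}\|S_k\|$. Let $(a_n)$ be positive, non-decreasing and regularly varying with index $\kappa>0$. By ergodicity, $\Lambda=\limsup_n\|S_n\|/a_n$ is a.s. a constant in $[0,\infty]$. If $\Lambda<\infty$, then $D(x)=\liminf_n\|S_n/a_n-x\|$ is also a.s. constant for every $x$.

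\begin{Theorem}\label{sums}
{\rm (i)} The series $\sum n^{-1}\PP_0(S_n^*>ca_n)$ converges a.s. if $c>\Lambda$, and diverges a.s. if $0<c<\Lambda$.

\smallskip\noindent
{\rm (ii)} Assume that $\Lambda<\infty$. The series $\sum n^{-1}\PP_0(\|S_n/a_n-x\|<\eps)$ converges a.s. if $0<\eps<D(x)$, and diverges a.s. if $\eps>D(x)$.
\end{Theorem}

With $a_n=n^{1/p}$, Item (i) characterizes the Marcinkiewicz-Zygmund law. With $a_n\sim(2n\log\log n)^{1/2}$, it characterizes the bounded law of the iterated logarithm and gives its constant. Item (ii) identifies the set of limit points $\{D=0\}$; for independent summands this description is due to Kesten (1970) and Kuelbs (1981). For $a_n=n$, the ergodic theorem gives $\Lambda=0$ for centered variables, and Item (i) below follows at once.

\begin{Corollary}\label{spitzer}
{\rm (i)} If $\EE\|X_0\|<\infty$ and $\EE X_0=0$, then $\sum n^{-1}\PP_0(S^*_n>\eps n)<\infty$ a.s. for every $\eps>0$.

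\smallskip\noindent
{\rm (ii)} Let $g_{m,n}=g_{0,n-m}\circ\theta^m$, $m<n$, be real, integrable and $\F_n$-measurable. Assume that $g_{l,n}\le g_{l,m}+g_{m,n}$ for $l<m<n$, and that $\gamma=\inf_n n^{-1}\EE g_{0,n}>-\infty$. Then $\sum n^{-1}\PP_0(|g_{0,n}-\gamma n|>\eps n)<\infty$ a.s. for every $\eps>0$.
\end{Corollary}

\begin{Remark}
Item (ii) applies for instance to the top Lyapunov exponent of an ergodic product of matrices. For real square integrable variables, a dyadic form of Item (i), without the maximum, can be deduced from the spectral estimates of Gaposhkin (1977). Upcrossing inequalities give universal quantitative ergodic theorems of another kind: see Hochman (2009) and the references there. Example \ref{sticky} shows that the conditioning cannot be removed, either in Corollary \ref{nested} or in Corollary \ref{spitzer}.
\end{Remark}

\section{Markov chains and Dirichlet forms}\label{markov}

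Let $(X_n)$ be a stationary and ergodic Markov chain with kernel $P$ and marginal $\mu$. For a measurable real-valued function $u$, not necessarily integrable, set
\[
\En(u)=\tfrac12\,\EE\bigl(u(X_1)-u(X_0)\bigr)^2\in[0,\infty].
\]
For bounded $u$ one has $\En(u)=\langle u-Pu,u\rangle$, the scalar product being that of $L^2(\mu)$. The \emph{sector condition} holds if there is a constant $K$ such that $\langle u-Pu,v\rangle^2\le K\En(u)\En(v)$ for all bounded $u$ and $v$. Reversible chains satisfy it with $K=1$.

\begin{Theorem}\label{dirichlet}
Let $(A_n)$ be nested, and consider the condition
\begin{equation}\label{energy}
\text{there is a function $u$ with $\En(u)<\infty$ and, for all $n$, $u^2\ge n$ $\mu$-a.e. on $A_n$.}
\end{equation}
{\rm (i)} If \eqref{BC} fails, then \eqref{energy} holds.

\smallskip\noindent
{\rm (ii)} Under the sector condition, \eqref{BC} fails if and only if \eqref{energy} holds.
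\end{Theorem}

\begin{Corollary}\label{rayleigh}
Consider two stationary and ergodic chains with the same marginal and with forms $\En$ and $\En'$. Assume that the first satisfies the sector condition, and that $\En\le C\En'$ on bounded functions. If nested sets satisfy \eqref{BC} for the first chain, they satisfy it for the second.
\end{Corollary}

For example, let a finitely generated group act ergodically on $(E,\mu)$, preserving $\mu$. Then all symmetric, finitely supported, generating step laws give the same nested Borel-Cantelli sequences.

\begin{Example}\label{sticky}
Suppose that $P(x,\cdot)\ge s(x)\nu$, where $\nu$ is a probability and $\mu(s)>0$. Then $\nu\ll\mu$, and every function of finite energy belongs to $L^2(\nu)$. So $\sum\nu(A_n)=\infty$ implies \eqref{BC}, which is Theorem 5.2 of DMR. If $P(x,\cdot)=s(x)\nu+(1-s(x))\delta_x$ with $s>0$, the chain is reversible and $\En(u)=\mu(s){\rm Var}_\nu(u)$. The converse then holds too, which is their Theorem 5.4.

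In this last family, let $\mu$ be Lebesgue measure on $(0,1]$, $s(x)=e^{-3/x}$ and $\nu=s\mu/\mu(s)$. Take $A_n=(0,1/\log(n+2)]$. Then $\sum\nu(A_n)<\infty$, so \eqref{BC} fails. But $\sum n^{-1}\mu(A_n)=\infty$, so the series \eqref{test} diverges if the conditioning is dropped. Likewise, for the partial sums of $\1_{(0,1/2]}(X_k)-1/2$, one has $\PP(|S_n|=n/2)\ge\int(1-s)^nd\mu\ge\mu(A_n)/2$. Hence the unconditional Spitzer series diverges.
\end{Example}

\section{Random walks on compact groups}\label{walks}

Let $G\ne\{e\}$ be a compact connected group, with Haar probability $\lambda$ and a bi-invariant metric. Let $B(r)$ be the closed ball of radius $r$ around $e$, and $V(r)=\lambda(B(r))$. We assume that $V(2r)\le C_0V(r)$ for all $r>0$. This covers all compact connected Lie groups with a bi-invariant Riemannian metric.

Let $(\xi_n)$ be independent with common law $\nu$, whose support generates a dense subgroup. Set $Z_0=e$, $Z_n=\xi_1\cdots\xi_n$ and $X_n=X_0Z_n$, where $X_0$ has law $\lambda$ and is independent of $(\xi_n)$. This chain is stationary and ergodic. No symmetry, smoothness or Diophantine condition is imposed on $\nu$. Define the truncated Green function
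\[
U(r,N)=\sum_{n=0}^{N-1}\PP(Z_n\in B(r)).
\]

\begin{Theorem}\label{group}
Let $(r_n)$ be positive, non-increasing and tending to $0$. Set $n_1=1$, and let $n_{i+1}$ be the least integer $n\ge2n_i$ such that $r_n\le r_{n_i}/2$. Then the balls $A_n=B(r_n)$ satisfy \eqref{BC} if and only if
\begin{equation}\label{green}
\sum_{i>0}\frac{n_{i+1}V(r_{n_i})}{U(r_{n_i},n_{i+1})}=\infty .
\end{equation}
If $\limsup_n r_{2n}/r_n<1$, this is equivalent to $\sum_{n>0}V(r_n)/U(r_n,n)=\infty$.
\end{Theorem}

The last series has the same shape as one used by Kesten (1970) for normalized random walks on the line. Following Fayad (2006), the walk has the \emph{monotone shrinking target property} if \eqref{BC} holds for all nested balls $B(r_n)$ with $\sum V(r_n)=\infty$.

\begin{Corollary}\label{mstp}
The monotone shrinking target property holds if and only if $\sup_{r>0}U(r,\lceil1/V(r)\rceil)<\infty$.
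\end{Corollary}

For a Dirac mass $\nu=\delta_a$ on $\TT^d$, this condition says that $a$ is badly approximable, and we recover Kurzweil's theorem. On tori the test can be read from the Fourier coefficients of $\nu$. We write $A\asymp B$ when $A/B$ lies between two positive constants.

\begin{Proposition}\label{fourier}
Let $G=\TT^d$ with the maximum norm. Uniformly in $0<r\le1$ and $N\ge1$,
\[
\frac{U(r,N)}{V(r)}\asymp\sum_{k\in\ZZ^d,\ |k|_\infty\le1/r}{\rm Re}\,\frac1{1-(1-1/N)\hat\nu(k)} .
\]
\end{Proposition}

Finally, take $G=\TT$ and $\nu=(\delta_{a-t}+\delta_{-a-t})/2$, with $a$ irrational and $t$ real. Let $\|\cdot\|$ be the distance to the nearest integer, and let $(q_k)$ be the denominators of the convergents of $a$. A number $b$ is \emph{weakly badly approximable} if $\inf_{k>0}k^{1+\eps}\|kb\|>0$ for every $\eps>0$.

\begin{Corollary}\label{circle}
Let $A_n=B(r_n)$, with $(r_n)$ as in Theorem \ref{group}.

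\smallskip\noindent
{\rm (i)} For $t=0$, \eqref{BC} holds if and only if
\begin{equation}\label{FK}
\sum_{k\ge0}\ \sum_{q_k\le m<q_{k+1}}\min\bigl(r_{m^2},\|q_ka\|\bigr)=\infty .
\end{equation}
When $a$ is badly approximable, this reads $\sum r_n/\sqrt n=\infty$.

\smallskip\noindent
{\rm (ii)} Condition \eqref{FK} implies \eqref{BC} for every $t$.

\smallskip\noindent
{\rm (iii)} Let $r_n=n^{-\delta}$. Then \eqref{BC} holds if $\delta<1/2$ and $a$ is weakly badly approximable. It also holds if $\delta<1$ and $t$ is weakly badly approximable.
\end{Corollary}

\begin{Remark}
Since $(-X_{-n})$ has the same law as $(X_n)$, Corollary \ref{nested} shows that $B(r_n)$ may be replaced by $[0,r_n]$. For these targets and weakly badly approximable $a$, Corollary 4.1 of DMR gives the strong Borel-Cantelli property when $\delta<1/3$, and when $\delta<1/2$ if $t$ is badly approximable. The exponents in (iii) cannot be raised: \eqref{BC} fails for $\delta>1/2$ when $t=0$, and for $\delta>1$ in all cases.
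\end{Remark}

\section{Proofs}\label{proofs}

\subsection{Proofs of the results of Section \ref{general}}

We first record the direct Borel-Cantelli lemma in the form that we need.

\begin{Lemma}\label{direct}
Let $(D_n)$ be events and $\delta>0$. Suppose that, almost surely, there are infinitely many $m$ such that $D_n$ occurs for every $n\in[m,(1+\delta)m]$. Then $\sum n^{-1}\PP_0(D_n)=\infty$ a.s.
\end{Lemma}

\noindent{\bf Proof.} The assumption implies $\sum n^{-1}\1_{D_n}=\infty$ a.s. For $t>0$, the event $\{\sum n^{-1}\PP_0(D_n)\le t\}$ belongs to $\F_0$. The integral of $\sum n^{-1}\1_{D_n}$ over it is at most $t$, so this event is null. $\diamond$

\subsubsection{Proof of Theorem \ref{main}}

Set $M_n=\max_{1\le k\le n}Y_k$ and $\Lambda^\pm=\limsup_{n\to\infty}Y_{\pm n}/n$. By ergodicity, $\Lambda^+$ and $\Lambda^-$ are a.s. constant. The main step is the following inequality, which bounds the probability that a large value arrives after a quiet past. The running maximum used in it is a classical device in this circle of ideas (compare Wo\'s (1987)).

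\begin{Lemma}\label{key}
Assume that $\Lambda^-<c<\infty$, and set $R_n=\sup_{j\ge0}(Y_{n-j}-cj)$. Then $(R_n)$ is adapted and a.s. finite, and for every $\eps>0$,
\begin{equation}\label{keyineq}
\sum_{n>0}\frac1n\,\PP\bigl(M_n\ge\eps n,\ R_0\le\eps n/2\bigr)\le\frac{2c}\eps .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} Since $\Lambda^-<\infty$, recurrence forces $Y_0<\infty$ a.s. Hence $R_0<\infty$ a.s. Clearly $(R_n)$ is adapted, $R_n\ge Y_n\ge0$ and $R_1\ge R_0-c$. For $t>0$, the variable $\min(R_1,t)-\min(R_0,t)$ is bounded, centered and at least $-c$. Its positive part therefore has mean at most $c$. By Fatou's lemma,
\begin{equation}\label{increment}
\EE(R_1-R_0)_+\le c .
\end{equation}

Let $J_n$ be the open interval $(\eps n/2,\eps n)$. Let $u_{k,n}$ be the length of $J_n\cap[R_{k-1},R_k]$, with $u_{k,n}=0$ if $R_k\le R_{k-1}$. On the $n$-th event in \eqref{keyineq}, the sequence $R_0,\dots,R_n$ crosses $J_n$ upwards, so that $u_{1,n}+\dots+u_{n,n}\ge\eps n/2$. By Markov's inequality and stationarity, this event has probability at most $(2/\eps)\EE u_{1,n}$.

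Fix a real $x$. If $n_0$ is the least integer with $x\in J_{n_0}$, then every $n$ with $x\in J_n$ lies in $[n_0,2n_0-1]$. Hence $\sum_n n^{-1}\1_{J_n}(x)\le1$. Integrating in $x$ gives $\sum_n n^{-1}u_{1,n}\le(R_1-R_0)_+$, and \eqref{keyineq} follows from \eqref{increment}. $\diamond$

\medskip
Assume that $\Lambda^-<\infty$. For $t>0$, the event $\{R_0\le t\}$ belongs to $\F_0$, so \eqref{keyineq} yields
\[
\EE\Bigl(\1_{R_0\le t}\sum_{n\ge2t/\eps}n^{-1}\PP_0(M_n\ge\eps n)\Bigr)\le 2c/\eps .
\]
Since $R_0$ is a.s. finite, $\Sigma(\eps)<\infty$ a.s. for every $\eps>0$.

On the other hand, $Y_m\ge2\eps m$ implies $M_n\ge\eps n$ for all $n\in[m,2m]$. By Lemma \ref{direct}, $\Lambda^+>2\eps$ implies $\Sigma(\eps)=\infty$ a.s.

Together, these two facts show that $\Lambda^-<\infty$ implies $\Lambda^+=0$. Applying this to $\theta^{-1}$, with $\F_0=\mathcal T$, we see that $\Lambda^+<\infty$ implies $\Lambda^-=0$. So either $\Lambda^+=\Lambda^-=0$ and (a) holds, or $\Lambda^+=\Lambda^-=\infty$ and (b) holds. $\diamond$

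\subsubsection{Proof of Theorem \ref{intervals}}

Let $Y'_m$ be the supremum of the lengths of the marked intervals with left endpoint $m$. By assumption, $Y_m'\le m/\delta$ for all large $m$. We apply Theorem \ref{main} to $(Y'_m)$ with $\F_0=\mathcal T$. It follows that, almost surely, all the $Y'_m$ are finite and $Y'_m/|m|\to0$ as $|m|\to\infty$. This gives the last assertion. It also gives an a.s. finite random variable $\eta$ such that $Y'_m\le\eta+|m|/2$ for all $m\in\ZZ$.

Now let $Y_n$ be the supremum of the lengths of the marked intervals with right endpoint $n$. Since $C_\ell\in\F_\ell$, this sequence is adapted. If $(n-\ell,n]$ is marked, then $\ell\le\eta+(|n|+\ell)/2$. Hence $Y_n\le2\eta+|n|$, and $(Y_n)$ is in case (a) of Theorem \ref{main}. As $C_\ell\subset\{Y_\ell\ge\ell\}$, the series is at most $\Sigma(1)$, which is a.s. finite. $\diamond$

\subsection{Proofs of the results of Section \ref{strong}}

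\subsubsection{Proof of Theorem \ref{sums}}

Note that $\limsup S_n^*/a_n=\Lambda$ a.s., since $a_n$ increases to infinity.

\smallskip\noindent{\bf Item (i).} Let $c>\Lambda$. Almost surely, as $\ell\to\infty$ and uniformly in $0\le m\le\delta\ell$,
\[
S^*_\ell\circ\theta^m\le S^*_{m+\ell}+S^*_m\le\bigl(\Lambda(1+\delta)^\kappa+\Lambda\delta^\kappa+o(1)\bigr)a_\ell .
\]
For small $\delta$, Theorem \ref{intervals} thus applies to $C_\ell=\{S_\ell^*>ca_\ell\}$, and the series converges.

Now let $c<c'<\Lambda$, and choose $\delta$ with $c(1+\delta)^\kappa<c'$. If $m$ is large and $\|S_m\|>c'a_m$, then $S_n^*>ca_n$ for all $n\in[m,(1+\delta)m]$. The series diverges by Lemma \ref{direct}.

\smallskip\noindent{\bf Item (ii).} Set $\eta(\delta)=(\Lambda+1)\delta^\kappa+\Lambda((1+\delta)^\kappa-1)$, which tends to $0$ with $\delta$. Since $S_\ell\circ\theta^m=S_{m+\ell}-S_m$, we have, a.s. and uniformly in $0\le m\le\delta\ell$,
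\[
\Bigl\|\frac{S_\ell\circ\theta^m}{a_\ell}-\frac{S_{m+\ell}}{a_{m+\ell}}\Bigr\|\le\eta(\delta)+o(1)\quad\text{as }\ell\to\infty .
\]
If $\eps<D(x)$, choose $\delta$ with $\eta(\delta)<D(x)-\eps$. Then Theorem \ref{intervals} applies to $C_\ell=\{\|S_\ell/a_\ell-x\|<\eps\}$, and the series converges.

For the converse, we use the last assertion of Theorem \ref{intervals} for the events $\{S_\ell^*>(\Lambda+1)a_\ell\}$, with $L=1/\delta$. Almost surely, for large $m$ and $\ell=\lceil\delta m\rceil$, it gives $S^*_\ell\circ\theta^m\le(\Lambda+1)a_\ell$. Consequently
\[
\max_{m\le n\le(1+\delta)m}\|S_n/a_n-S_m/a_m\|\le\eta(\delta)+o(1)\quad\text{as }m\to\infty .
\]
If $\eps>D(x)$, choose $\delta$ with $\eta(\delta)<\eps-D(x)$ and apply Lemma \ref{direct}. $\diamond$

\subsubsection{Proof of Corollary \ref{spitzer}}

Only Item (ii) remains. By Theorem \ref{intervals}, it suffices to prove that, a.s., $g_{m,m+\ell}=\gamma\ell+o(\ell)$ uniformly in $0\le m\le\ell$. Kingman's (1968) theorem states that $g_{0,n}/n\to\gamma$ a.s. Hence, with $g_{0,0}=0$,
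\[
g_{m,m+\ell}\ge g_{0,m+\ell}-g_{0,m}=\gamma\ell+o(\ell).
\]
For the upper bound, fix $k$. Cut $(m,m+\ell]$ into consecutive blocks of length $k$ and at most $2k$ unit intervals, and average over the $k$ possible offsets. This gives
\[
g_{m,m+\ell}\le\frac1k\sum_{j=m}^{m+\ell-k}g_{j,j+k}+2k\max_{0\le j\le2\ell}|g_{j,j+1}|=\frac{\ell}{k}\,\EE g_{0,k}+o(\ell),
\]
by Birkhoff's theorem. Finally, $k^{-1}\EE g_{0,k}$ can be taken arbitrarily close to $\gamma$. $\diamond$

\subsection{Proofs of the results of Section \ref{markov}}

\subsubsection{Proof of Theorem \ref{dirichlet}}

{\bf Item (i).} Set $h_n(x)=\PP_x(X_j\in A_{n+j}\text{ for some }j\ge0)$. The sequence $(h_n)$ is non-increasing, $h_n=1$ on $A_n$, and $h_n=Ph_{n+1}$ outside $A_n$. Let $Y_j=\sup\{n:X_j\in A_n\}$. If \eqref{BC} fails, then $(Y_j)$ is in case (a) of Theorem \ref{main}, so $\sup_{j\ge0}(Y_j-j)<\infty$ a.s. This means that $h_n\to0$ $\mu$-a.e.

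Since $1-h_n$ vanishes on $A_n$,
\[
\En(h_n)=\En(1-h_n)=\langle Ph_n-h_n,1-h_n\rangle=\langle P(h_n-h_{n+1}),1-h_n\rangle\le\mu(h_n)-\mu(h_{n+1}).
\]
Therefore $\sum_n\En(h_n)\le1$. Set $g_n=(2h_n-1)_+$ and $u=(\sum_n g_n^2)^{1/2}$. For almost every $x$, only finitely many $g_n(x)$ are non-zero, so $u$ is finite a.e. On $A_n$ we have $g_1=\dots=g_n=1$, whence $u^2\ge n$. By the triangle inequality in $\ell^2$, $\En(u)\le\sum_n\En(g_n)\le4$.

\smallskip\noindent{\bf Item (ii).} We first show that, for every measurable $v$ with values in $[0,1]$,
\begin{equation}\label{crossing}
\PP\bigl(v(X_0)=0,\ v(X_n)=1\text{ for some }1\le n\le N\bigr)\le KN\En(v).
\end{equation}
This is the Dirichlet principle in its sector form (see Gaudilli\`ere and Landim (2014) for countable state spaces), and we include the argument. Let $A=\{v=1\}$ and $B=\{v=0\}$. Let $h(x)$ be the probability that the chain started at $x$ is in $A$ before it is in $B$, time $0$ included. Set $c=\int_BPh\,d\mu$. By considering the last visit to $B$ before the first visit to $A$, we bound the probability in \eqref{crossing} by $Nc$.

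The function $h-Ph$ has mean zero and vanishes outside $A\cup B$, and $h=v$ on $A\cup B$. Hence
\[
c=\int_A(h-Ph)\,d\mu=\langle h-Ph,h\rangle=\langle h-Ph,v\rangle .
\]
The sector condition gives $c^2\le Kc\,\En(v)$, which proves \eqref{crossing}.

Now let $u$ satisfy \eqref{energy}; we may assume $u\ge0$. As in Maz'ya's capacitary inequality, we slice $u$ by setting $v_k=\min(1,2^{-k}(u-2^k)_+)$ for $k\ge0$. Since $\sum_k2^k|v_k(x)-v_k(y)|\le|u(x)-u(y)|$, we have $\sum_k4^k\En(v_k)\le\En(u)$. By \eqref{crossing},
\[
\sum_{k\ge0}\PP\Bigl(u(X_0)\le2^k,\ \max_{1\le n\le4^{k+2}}u(X_n)\ge2^{k+1}\Bigr)\le16K\En(u)<\infty .
\]
As $u(X_0)$ is finite, almost surely $u(X_n)^2<4^{k+1}\le n$ for all large $k$ and all $n\in[4^{k+1},4^{k+2}]$. So \eqref{BC} fails. $\diamond$

\subsubsection{Proof of Corollary \ref{rayleigh}}

By truncation and monotone convergence, $\En\le C\En'$ holds for all measurable functions. If \eqref{BC} fails for the second chain, then \eqref{energy} holds for $\En'$ by Theorem \ref{dirichlet} (i). It then holds for $\En$, and Item (ii) shows that \eqref{BC} fails for the first chain. $\diamond$

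\subsection{Proofs of the results of Section \ref{walks}}

The constants $C$ and $c$, and those implied by $\asymp$, depend only on $C_0$ unless stated otherwise. Set
\[
p(r,N)=\PP\bigl(X_n\in B(r)\text{ for some }1\le n\le N\bigr).
\]
This function is non-decreasing in both variables and subadditive in $N$.

\subsubsection{Three lemmas}

The first lemma is a standard first-entrance estimate.

\begin{Lemma}\label{hit}
One has $U(2r,N)\le CU(r,N)$, $\ p(r,N)\asymp NV(r)/U(r,N)$ and $p(2r,N)\le Cp(r,N)$.
\end{Lemma}

\noindent{\bf Proof.} The Markov property at the first visit gives, for all $g\in G$ and $m\ge0$,
\begin{equation}\label{window}
\sum_{n=m}^{m+N-1}\PP(Z_n\in gB(r/2))\le U(r,N).
\end{equation}
By doubling, $B(2r)$ is covered by $C$ translates of $B(r/2)$, and the first claim follows.

Next, apply the Markov property at the first visit of $(X_n)_{n\ge1}$ to $B(r)$. Counting the visits to $B(r)$ up to time $N$, and the visits to $B(2r)$ up to time $2N$, we get
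\[
NV(r)\le p(r,N)U(2r,N)\quad\text{and}\quad 2NV(2r)\ge p(r,N)U(r,N).
\]
This gives the second claim, and the third follows from it. $\diamond$

\medskip
The second lemma takes the place of continued fractions. It rests on the inequality of Kemperman (1964): in a compact connected group, $\lambda(AB)\ge\min(1,\lambda(A)+\lambda(B))$ for all non-empty compact sets $A$ and $B$.

\begin{Lemma}\label{growth}
For all $r$ and $N$, $\ p(2r,2N)\ge\min\bigl(0.8,\ 1.01\,p(r,N)\bigr)$.
\end{Lemma}

\noindent{\bf Proof.} Write $p=p(r,N)$, and suppose that $p(2r,2N)<1.01\,p$. For the two-sided stationary chain, let $f(x)$ and $b(x)$ be the conditional probabilities, given $X_0=x$, of a visit to $B(r)$ during $[1,N]$ and during $[1-N,0]$ respectively. Both functions have integral $p$. By the Markov property,
\[
p(r,2N)=\int(f+b-fb)\,d\lambda .
\]
So $\int f(1-b)\,d\lambda$ and $\int b(1-f)\,d\lambda$ are both less than $0.01\,p$. Since $f(1-f)\le f(1-b)+b(1-f)$, we get $\int f(1-f)\,d\lambda\le0.02\,p$. Let $\Delta=\{f\ge0.9\}$. The integral of $f$ outside $\Delta$ is at most $0.2\,p$, whence $\lambda(\Delta)\ge0.8\,p$.

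Let $x,y\in\Delta$, and start the walk at $xy$. With probability at least $0.9$, there is a first time $T\in[1,N]$ such that $yZ_T\in B(r)$. The walk is then within distance $r$ of $x$. Let $Z'_m=Z_T^{-1}Z_{T+m}$. With conditional probability at least $0.9$, $xZ'_m\in B(r)$ for some $m\in[1,N]$. By bi-invariance, the walk is then in $B(2r)$ at time $T+m\le2N$.

So from every point of $\Delta\Delta$, the walk visits $B(2r)$ during $[1,2N]$ with probability at least $0.81$. Applying Kemperman's inequality to compact subsets of $\Delta$, we obtain
\[
p(2r,2N)\ge0.81\min(1,1.6\,p).
\]
Since $0.81\times1.6>1.01$, the minimum must equal $1$. Hence $p(2r,2N)\ge0.81$. $\diamond$

\medskip
Call a sequence $(\rho_i,N_i)$ \emph{admissible} if $\rho_{i+1}\le\rho_i/2$, $N_{i+1}\ge2N_i$ and $0<\rho_i\le r_{N_i}$ for all $i$.

\begin{Lemma}\label{lacunary}
If $\sum_ip(\rho_i,N_i)=\infty$ for some admissible sequence, then \eqref{BC} holds for $A_n=B(r_n)$.
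\end{Lemma}

\noindent{\bf Proof.} Set $p_i=p(\rho_i,N_i)$, $U_i=U(\rho_i,N_i)$ and
\[
W_i=U_i^{-1}\sum_{n=1}^{N_i}\1_{X_n\in B(\rho_i)} .
\]
By Lemma \ref{hit}, $\EE W_i\asymp p_i$. Let $j\le l$. Each $X_n$ has law $\lambda$ and is independent of the whole sequence of increments. Therefore
\[
\PP\bigl(X_m\in B(\rho_j),\,X_n\in B(\rho_l)\bigr)\le V(\rho_l)\,\PP\bigl(Z_{|n-m|}\in B(2\rho_j)\bigr).
\]
Set $\pi_{jl}=\pi_{lj}=p(\rho_j,N_l)$. Summing over $m\le N_j$ and $n\le N_l$ and using Lemma \ref{hit}, we get
\begin{equation}\label{corr}
\EE(W_jW_l)\le\frac{2N_jV(\rho_l)U(2\rho_j,N_l)}{U_jU_l}\le C\,\frac{p_jp_l}{\pi_{jl}} .
\end{equation}
By monotonicity, $\pi_{jl}\ge\max(p_j,p_l)$. Moreover, if $i$ lies between $j$ and $l$, at distance at least $k$ from both, then $k$ applications of Lemma \ref{growth} give
\begin{equation}\label{middle}
\pi_{jl}\ge p(2^k\rho_i,2^kN_i)\ge\min(0.8,\ 1.01^kp_i).
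\end{equation}

Let $I$ be a finite set of indices and $\sigma=\sum_{i\in I}p_i$. Fix $j\in I$ and an integer $s\ge0$. List the indices $l\ge j$ of $I$ such that $2^{-s-1}p_j<p_l\le2^{-s}p_j$ as $l_0<l_1<\cdots$. For $l=l_t$, we use \eqref{middle} with $k=\lfloor t/2\rfloor$ and $i=l_k$. Together with $\pi_{jl}\ge p_j$, this yields
\[
\frac{p_l}{\pi_{jl}}\le\frac{p_l}{0.8}+\min\bigl(2^{-s},\ 2\times1.01^{-\lfloor t/2\rfloor}\bigr).
\]
The last term is summable over $(s,t)$, as one sees by bounding the minimum by the geometric mean. The indices $l\le j$ are treated in the same way. Hence
\[
\sum_{l\in I:\ p_l\le p_j}\frac{p_l}{\pi_{jl}}\le C(\sigma+1).
\]
By \eqref{corr} and symmetry, $\EE(\sum_{i\in I}W_i)^2\le C(\sigma^2+\sigma)$. The Cauchy-Schwarz inequality now gives $\PP(\sum_{i\in I}W_i>0)\ge c$ whenever $\sigma\ge1$.

Since $\sum p_i=\infty$, infinitely many $W_i$ are positive with probability at least $c$. If $W_i>0$, then $X_n\in B(\rho_i)\subset B(r_n)$ for some $n\le N_i$. Almost surely no $X_n$ equals $e$, and $\rho_i\to0$, so these times $n$ tend to infinity. Thus $X_n\in B(r_n)$ infinitely often with positive probability, and hence almost surely by Corollary \ref{nested}. $\diamond$

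\subsubsection{Proof of Theorem \ref{group}}

By Lemma \ref{hit}, \eqref{green} is equivalent to $\sum_ip(r_{n_i},n_{i+1})=\infty$. The $i$-th term bounds the probability that $X_n\in B(r_n)$ for some $n\in[n_i,n_{i+1})$. So \eqref{BC} fails when the series converges.

Suppose that it diverges, and set $\rho_i=r_{n_i}/2$ and $N_i=\lfloor n_{i+1}/2\rfloor$. Then $\rho_{i+1}\le\rho_i/2$ and $N_{i+1}\ge n_{i+1}\ge2N_i$. If $n_{i+1}=2n_i$, then $r_{N_i}=2\rho_i$. Otherwise the minimality of $n_{i+1}$ gives $r_{N_i}\ge r_{n_{i+1}-1}>\rho_i$. The sequence $(\rho_i,N_i)$ is thus admissible. Since $n_{i+1}\le3N_i$, Lemma \ref{hit} gives $p(r_{n_i},n_{i+1})\le Cp(\rho_i,N_i)$, and Lemma \ref{lacunary} gives \eqref{BC}. We have also shown that
\begin{equation}\label{iff}
\eqref{BC}\text{ holds}\iff\sum_ip(\rho_i,N_i)=\infty\ \text{ for some admissible sequence.}
\end{equation}

For the last assertion, note that $V(r_n)/U(r_n,n)\asymp p(r_n,n)/n$. By monotonicity and subadditivity, the series of these terms converges if and only if $\sum_kp(r_{2^k},2^k)$ does. If the latter converges, then \eqref{BC} fails as above. If it diverges, choose $L$ such that $r_{2^Ln}\le r_n/2$ for all large $n$. The series still diverges when $k$ is restricted to a suitable residue class modulo $L$, and Lemma \ref{lacunary} applies. $\diamond$

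\subsubsection{Proof of Corollary \ref{mstp}}

Write $N(r)=\lceil1/V(r)\rceil$. By Lemma \ref{hit}, the condition is equivalent to $\beta=\inf_rp(r,N(r))>0$.

If $\beta>0$, subadditivity gives $p(r,N)\ge(\beta/4)\min(1,NV(r))$. Let $\sum V(r_n)=\infty$. We may assume that $r_n\to0$, since otherwise \eqref{BC} follows from ergodicity. As $\sum_nV(r_n)\le\sum_in_{i+1}V(r_{n_i})$, condition \eqref{green} holds.

If $\beta=0$, choose $\rho_j$ with $p(\rho_j,N(\rho_j))\le2^{-j}$. Then $V(\rho_j)\le2^{-j}$, so after passing to a subsequence we have $N(\rho_{j+1})\ge2N(\rho_j)$. Set $r_n=\rho_j$ for $N(\rho_{j-1})<n\le N(\rho_j)$, with $N(\rho_0)=0$. Each such block contributes at least $1/2$ to $\sum V(r_n)$, and contains a visit with probability at most $2^{-j}$. So the property fails. $\diamond$

\subsubsection{Proof of Proposition \ref{fourier}}

Here the constants depend on $d$. Let $s=1-1/N$, and let $F$ be the Fej\'er kernel with coefficients $\hat F(k)=\prod_j(1-|k_j|/M)_+$. One has $F\ge cM^d$ on $B(1/(2M))$. Also, the suprema of $F$ over the cubes of the grid of side $1/M$ have sum at most $CM^d$. Moreover $s^n\ge1/e$ for $n<N$, and $s^{jN}\le e^{-j}$. By \eqref{window} and Lemma \ref{hit},
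\[
M^dU(1/M,N)\asymp\sum_{n\ge0}s^n\,\EE F(Z_n)=\sum_k\hat F(k)\,{\rm Re}\,\frac1{1-s\hat\nu(k)} .
\]
All the terms on the right are non-negative. The result follows by taking $M=\lfloor1/r\rfloor$ and $M=2\lfloor1/r\rfloor$. $\diamond$

\subsubsection{Proof of Corollary \ref{circle}}

{\bf Item (i).} Let $p_a(r,M)$ be the function $p$ for the rotation $\nu=\delta_a$. The sites visited by a simple random walk on $\ZZ$ during $[1,N]$ form an interval. If $M_N$ is their number, then $p(r,N)=\EE\,p_a(r,M_N)$ for $t=0$. One has $\EE M_N\le C\sqrt N$ and $\PP(M_N\ge c\sqrt N)\ge c$. Since $p_a(r,\cdot)$ is non-decreasing and subadditive, it follows that
\begin{equation}\label{sqrt}
p(r,N)\asymp p_a(r,\lfloor\sqrt N\rfloor).
\end{equation}

If $(\rho_i,M_i)$ is admissible for the radii $(r_{m^2})$, then $(\rho_i,M_i^2)$ is admissible for $(r_n)$. Conversely, if $(\rho_i,N_i)$ is admissible for $(r_n)$, then the even and the odd subsequences of $(\rho_i,\lfloor\sqrt{N_i}\rfloor)$ are admissible for $(r_{m^2})$. By \eqref{iff}, the walk satisfies \eqref{BC} with radii $(r_n)$ if and only if the rotation does with radii $(r_{m^2})$.

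Now let $\psi$ be positive and non-increasing. Fuchs and Kim (2016, Theorem 1.2) proved that $\|ma-x\|<\psi(m)$ infinitely often for almost every $x$ if and only if $\sum_k\sum_{q_k\le m<q_{k+1}}\min(\psi(m),\|q_ka\|)=\infty$. For badly approximable $a$, the condition is $\sum\psi(m)=\infty$ (Kurzweil (1955)). Item (i) follows by taking $\psi(m)=r_{m^2}$.

\smallskip\noindent{\bf Item (ii).} Separating even and odd times gives $p_a\le2p_{2a}$. By \eqref{sqrt} and \eqref{iff}, condition \eqref{FK} therefore implies \eqref{BC} for the reversible walk with steps $\pm2a$. The Dirichlet form of this walk is $\frac12\int(u(x+2a)-u(x))^2dx$. By the triangle inequality, it is at most four times the form of the walk with steps $\pm a-t$. We conclude by Corollary \ref{rayleigh}.

\smallskip\noindent{\bf Item (iii).} Here $\hat\nu(k)=e^{\pm2\pi ikt}\cos(2\pi ka)$. Hence, for $0\le s<1$,
\[
|1-s\hat\nu(k)|\ge\max\bigl(1-|\cos(2\pi ka)|,\ |\sin(2\pi kt)|\bigr)\ge c\max\bigl(\|2ka\|^2,\|2kt\|\bigr).
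\]
If $b$ is weakly badly approximable, the points $2kb$ with $|k|\le M$ are separated by $c_\eps M^{-1-\eps}$, for every $\eps>0$. So $\sum_{0<|k|\le M}\|2kb\|^{-j}=O(M^{j+\eps})$ for $j=1,2$ and every $\eps>0$. The term $k=0$ in Proposition \ref{fourier} equals $N$. Under either hypothesis of (iii), we thus obtain $U(r_n,n)/V(r_n)=O(n)$, and the last assertion of Theorem \ref{group} gives \eqref{BC}. $\diamond$

\end{document}
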